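\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SI}{\textsc{Subgraph Isomorphism}\xspace}
\newcommand{\CSI}{\textsc{Colored Subgraph Isomorphism}\xspace}
\newcommand{\GH}{\textsc{Graph Homomorphism}\xspace}
\newcommand{\TSAT}{$3$-\textsc{SAT}\xspace}

\title{A Short Proof of the Hardness of Subgraph Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subgraph Isomorphism asks whether one given graph contains a copy of another. Cygan, Pachocki and Soca\l{}a turned any $2^{o(n\sqrt{\log n})}$ time algorithm for this problem into a subexponential algorithm for \TSAT. Later work extended this to running time $2^{o(n\log n)}$, matching exhaustive search.

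We give a short, elementary proof of the stronger statement. The clauses of a formula are split into groups arbitrarily. The groups are then colored so that no two consistency checks use the same pair of colors, which lets us write each check directly into the host graph. One path and one extra vertex enforce all the colors. The reduction is unconditional, so it is unaffected by the recently announced refutations of the Exponential Time Hypothesis. A variant runs in polynomial time and maps a formula with $m$ clauses to a single instance with $\Oh(m/\log m)$ vertices.
\end{abstract}

\section{Introduction}

Many graph problems amount to finding a copy of one graph inside another. An \emph{embedding} of a graph $P$ into a graph $H$ is an injection $g:V(P)\to V(H)$ that sends edges to edges.

\medskip
\noindent\fbox{\begin{minipage}{0.95\textwidth}
\SI\\
\textbf{Input:} a \emph{pattern graph} $P$ and a \emph{host graph} $H$.\\
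\textbf{Question:} does $P$ have an embedding into $H$?
\end{minipage}}
\medskip

Trying all injections takes $2^{\Oh(n\log n)}$ time, where $n=|V(P)|+|V(H)|$ is the \emph{size} of the instance. Special cases such as \textsc{Clique} and \textsc{Hamiltonicity} need only $2^{\Oh(n)}$ time, and it was long asked whether the general problem does too. The main theorem of Cygan, Pachocki and Soca\l{}a~\cite[Theorem~1.1]{cps} rules out running time $2^{o(n\sqrt{\log n})}$ under the Exponential Time Hypothesis (ETH). They also reduced \GH to \SI. Using that reduction, Fomin, Golovnev, Kulikov and Mihajlin~\cite{fgkm} reached the tight bound, and the complete argument appears in the joint paper~\cite{joint}.

\paragraph{Our results and techniques}
We give a simpler proof of the tight bound, which includes the main theorem of~\cite{cps}.

\begin{theorem}\label{thm:main}
If \SI can be solved in $2^{o(n\log n)}$ time, and in particular if it can be solved in $2^{o(n\sqrt{\log n})}$ time, then ETH fails.
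\end{theorem}

The only outside result in the proof is the Sparsification Lemma. Everything else is contained in the following reduction.

\begin{theorem}\label{thm:red}
There is an algorithm that takes a \TSAT formula $\varphi$ with $m$ clauses, runs in $2^{\Oh(m^{6/7})}$ time, and lists instances of \SI of size $\Oh(m/\log m)$, such that the list contains a yes-instance iff $\varphi$ is satisfiable.
\end{theorem}

The reduction has three steps.
\begin{itemize}
\item In Section~\ref{sec:groups} we cut the formula into arbitrary groups of $\Theta(\log m)$ clauses. These are the vertices of the pattern, and its edges are consistency checks. We color the pattern \emph{harmoniously}, meaning that every edge has its own pair of colors.
\item In Section~\ref{sec:host} we build the host. Each pair of colors serves at most one check, so we copy the table of that check between the two color classes. As in~\cite{cps}, we guess how many copies of each host vertex are needed.
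\item In Section~\ref{sec:fan} we enforce the colors by attaching a fan to both graphs.
\end{itemize}

The simplification comes from being generous with colors. The earlier proofs use logarithmically many. Many pattern edges then look alike to the host, and the groups must be designed so that one adjacency rule serves them all. In~\cite{cps} this takes a balanced coloring of the variables, a packing of the clauses and an assignment gadget, followed by gadgets for edge colors and for vertex colors. The edge colors cause the loss of $\sqrt{\log n}$. The proof in~\cite{joint}, the simplest one of the tight bound that we know, starts from \textsc{$3$-Coloring} in bounded degree. It colors the square of the input graph while balancing both the color classes and the numbers of edges between them. It then derives a grouping by a second round of coloring, and passes through list homomorphisms and ordinary homomorphisms. The same grouping underlies the bounds for a color-preserving list version of \SI in~\cite{hadwiger}. A recent reduction to \GH~\cite{degeneracy} starts from arbitrary groups of $r$ vertices, but it also needs an equitable coloring and a grouping of the edges, and its host has $2^{\Oh(r^2)}$ vertices.

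We instead use polynomially many colors, which the fan handles at no extra cost. No structure is then required of the groups, and we need no edge colors, lists or homomorphism gadgets.

Several ingredients are borrowed. The route through a colored problem and the guessing of multiplicities come from~\cite{cps}. Host vertices consisting of a color and a local assignment appear in~\cite{fgkm,joint}, as does the use of a rigid gadget to restrict where vertices may go. Harmonious colorings are classical, and bounds on the number of colors sharper than ours are known~\cite{lm,ml}. Agrawal, Lokshtanov, Saurabh and Zehavi~\cite{split} used such colorings in an ETH lower bound for \textsc{Split Contraction}.

We state Theorem~\ref{thm:red} separately because in October 2026 OpenAI~\cite{openai} and Anthropic announced refutations of ETH; see the account by the MIT Hardness Group~\cite{sh}. These make any statement ending in ``ETH fails'' true for reasons unrelated to \SI. We make no use of them, and Theorem~\ref{thm:red} keeps its content. For instance, like the reduction of~\cite{joint}, it turns a $2^{\Oh(n)}$ time algorithm for \SI into a $2^{\Oh(m/\log m)}$ time algorithm for \TSAT. This would beat the bound $2^{\Oh(m/\sqrt{\log m})}$ reported in~\cite{sh}.

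Finally, in Section~\ref{sec:one} we show that even the guessing can be dropped. That section is not needed for the two theorems above. The reductions to \SI in~\cite{cps,joint} produce superpolynomially many instances, and we have not seen the following form before.

\begin{theorem}\label{thm:one}
A \TSAT formula with $m$ clauses can be transformed in polynomial time into one equivalent instance of \SI of size $\Oh(m/\log m)$.
\end{theorem}

\section{Preliminaries}

\paragraph{Notation}
Graphs are simple and undirected, logarithms are binary, and $[k]$ stands for $\{0,\ldots,k-1\}$. A \TSAT formula has at most three literals per clause, and a variable may occur any number of times. Two partial truth assignments \emph{agree} if they give the same value to every variable on which both are defined.

\paragraph{Exponential Time Hypothesis}
ETH~\cite{ip,ipz} is the statement that, for some $\delta>0$, satisfiability of \TSAT formulas with $\nu$ variables cannot be decided in $\Oh^\star(2^{\delta\nu})$ time. Here $\Oh^\star$ hides factors polynomial in the input length.

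\begin{lemma}[Sparsification Lemma~\cite{ipz}]\label{lem:sparse}
For every $\eps>0$ there are a constant $C_\eps$ and an $\Oh^\star(2^{\eps\nu})$ time algorithm that turns a \TSAT formula $\varphi$ with $\nu$ variables into at most $2^{\eps\nu}$ \TSAT formulas, each with at most $C_\eps\nu$ clauses, such that $\varphi$ is satisfiable iff at least one of them is.
\end{lemma}

\section{Overview}

We use one intermediate problem.

\begin{definition}
In \CSI, each vertex of $P$ and $H$ has a color from a set $[q]$, where $q\ge1$ is part of the input and every color occurs in $P$. The question is whether some embedding of $P$ into $H$ preserves colors.
\end{definition}

The first of the next two lemmas is proved in Sections~\ref{sec:groups} and~\ref{sec:host}, and the second in Section~\ref{sec:fan}.

\begin{lemma}\label{lem:colored}
From a \TSAT formula $\varphi$ with $m$ clauses one can compute, in $2^{\Oh(m^{6/7})}$ time, a list of instances of \CSI of size $\Oh(m/\log m)$ that contains a yes-instance iff $\varphi$ is satisfiable.
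\end{lemma}

\begin{lemma}\label{lem:fan}
An instance of \CSI of size $n$ can be transformed in polynomial time into an equivalent instance of \SI of size $3n+10$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:red} and~\ref{thm:main}]
Applying Lemma~\ref{lem:fan} to every instance from Lemma~\ref{lem:colored} gives Theorem~\ref{thm:red}.

The resulting instances have size $n=\Oh(m/\log m)$, so $n\log n=\Oh(m)$. A $2^{o(n\log n)}$ time algorithm for \SI therefore decides formulas with $m$ clauses in $2^{\Oh(m^{6/7})}\cdot2^{o(m)}=2^{o(m)}$ time. By Lemma~\ref{lem:sparse}, for every fixed $\eps>0$ we can then decide formulas with $\nu$ variables in $\Oh^\star(2^{\eps\nu+o(\nu)})$ time, so ETH fails.
\end{proof}

\section{Grouping clauses and coloring the groups}\label{sec:groups}

Let $\varphi$ have $m$ clauses. We assume $m\ge2^{21}$, since smaller formulas can be solved directly. Put
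\[
r=\left\lfloor\frac{\log m}{21}\right\rfloor,\qquad
d=8^r=\Theta(m^{1/7}),\qquad
N=\left\lceil\frac mr\right\rceil=\Theta\!\left(\frac{m}{\log m}\right).
\]
Split the clauses arbitrarily into $N$ groups of at most $r$ clauses. A group $v$ contains at most $3r$ variables, so these have at most $d$ assignments. If none of them satisfies all clauses of $v$, we output a fixed no-instance and stop. Otherwise we list all those that do as
\[
\sigma_v(0),\ \ldots,\ \sigma_v(d-1),
\]
with repetitions if there are fewer than $d$.

The pattern graph $P$ has the groups as its vertices. For each variable, list the groups containing it in any order and make consecutive groups adjacent. A variable gives a group at most two neighbors, so $P$ has maximum degree at most $6r$. Call a labeling $t:V(P)\to[d]$ \emph{consistent} if $\sigma_u(t(u))$ and $\sigma_v(t(v))$ agree for every edge $uv$ of $P$.

\begin{lemma}\label{lem:labeling}
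The formula $\varphi$ is satisfiable iff $P$ has a consistent labeling.
\end{lemma}

\begin{proof}
Given a satisfying assignment, label each group $v$ with an index of its restriction to the variables of $v$. Conversely, let $t$ be consistent. The groups containing a variable form a path in $P$, so they all give it the same value. Hence the assignments $\sigma_v(t(v))$ have a common extension, and it satisfies every clause.
\end{proof}

A coloring of the vertices of a graph is \emph{harmonious} if no edge lies inside a color class and at most one edge joins any two classes.

\begin{lemma}\label{lem:merge}
Given an $N$-vertex graph of maximum degree at most $\Delta$ and an integer $s\ge1$, one can find in polynomial time a harmonious coloring with at most $N/s+(2s\Delta)^2+1$ classes, each of size less than $2s$.
\end{lemma}

\begin{proof}
Start with every vertex in its own class. Call two classes \emph{adjacent} if an edge joins them, and call a class \emph{small} if it has fewer than $s$ vertices. As long as there are two small classes that are not adjacent and have no common adjacent class, merge them. Such a merge keeps the coloring harmonious and all class sizes below $2s$.

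When the process stops, each class is adjacent to at most $D=2s\Delta$ others, and any two small classes are within distance two. So there are at most $1+D+D(D-1)=D^2+1$ small classes. At most $N/s$ classes are not small.
\end{proof}

Apply Lemma~\ref{lem:merge} to $P$ with $\Delta=6r$ and $s=d^2$. We obtain a harmonious coloring $c$ of $P$ whose classes we number by $[q]$. Since $d^6\le m^{6/7}$,
\begin{equation}\label{eq:q}
qd^2\ \le\ N+144r^2d^6+d^2\ =\ \Oh(m/\log m).
\end{equation}
Everything in this section takes polynomial time.

\section{From \TSAT to \CSI}\label{sec:host}

A host vertex will carry a color and a label, and mapping a group to it will give the group that label. Several groups of one color may need the same label, so we try all possible multiplicities.

\begin{proof}[Proof of Lemma~\ref{lem:colored}]
Every instance has the pattern $P$ with the coloring $c$.

\medskip\noindent\textbf{The hosts.}
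Consider any function $a:[q]\times[d]\to\{0,\ldots,N\}$ whose values sum to $N$. The host $H_a$ has $a(i,j)$ vertices of \emph{type} $(i,j)$, and these have color $i$ and label $j$. Its edges are given by one rule:
\begin{quote}
for each edge $uv$ of $P$ and all $j,j'\in[d]$ such that $\sigma_u(j)$ and $\sigma_v(j')$ agree, join every vertex of type $(c(u),j)$ to every vertex of type $(c(v),j')$.
\end{quote}
Each instance $(P,H_a)$ has size $2N=\Oh(m/\log m)$ and is built in polynomial time. By~\eqref{eq:q}, the number of functions to go through is at most
\[
(N+1)^{qd}=2^{\Oh(m/d)}=2^{\Oh(m^{6/7})}.
\]

\medskip\noindent\textbf{Correctness.}
We use Lemma~\ref{lem:labeling}. Suppose that $t$ is a consistent labeling, and let $a(i,j)$ be the number of groups $v$ with $(c(v),t(v))=(i,j)$. Send each group $v$ to its own vertex of type $(c(v),t(v))$ in $H_a$. This map is injective and preserves colors. It preserves edges because $t$ is consistent.

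Conversely, let $g$ be a color-preserving embedding of $P$ into some $H_a$, and let $t(v)$ be the label of $g(v)$. Take an edge $uv$ of $P$. Then $g(u)g(v)$ is an edge of $H_a$ between the distinct colors $c(u)$ and $c(v)$. As $c$ is harmonious, $uv$ is the only edge of $P$ between these colors, so the rule created $g(u)g(v)$ for $uv$ itself. Thus $\sigma_u(t(u))$ and $\sigma_v(t(v))$ agree, and $t$ is consistent.
\end{proof}

\section{Replacing the colors by a fan}\label{sec:fan}

\begin{proof}[Proof of Lemma~\ref{lem:fan}]
Let $(P,H)$ have size $n$ and color set $[q]$, so that $q\le n$. Add to each of the two graphs a \emph{fan}, consisting of a path $z_0,z_1,\ldots,z_{n+3}$ and a hub $h$ adjacent to all vertices of this path. For every $i\in[q]$, join $z_i$ to all original vertices of color $i$. Now forget the colors. The resulting instance $(P',H')$ has size $n+2(n+5)=3n+10$.

A color-preserving embedding of $P$ into $H$, extended by the identity on the fan, embeds $P'$ into $H'$.

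Conversely, let $g$ embed $P'$ into $H'$. The hub has degree $n+4$ in $P'$, while every vertex of $H'$ other than the hub has degree at most $n+3$. So $g(h)=h$. The neighbors of $h$ induce the path $z_0,\ldots,z_{n+3}$ in both graphs, so $g$ either fixes this path pointwise or reverses it. Reversal is impossible: $z_0$ has degree at least $3$ in $P'$ because color $0$ occurs in $P$, whereas $z_{n+3}$ has degree $2$ in $H'$. Hence $g$ fixes the fan and, being injective, restricts to an embedding of $P$ into $H$. If $v\in V(P)$ has color $i$, then $g(v)$ is adjacent to $g(z_i)=z_i$, so it has color $i$ as well.
\end{proof}

This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:red}.

\section{From many instances to one}\label{sec:one}

To avoid guessing, we let different groups read different labels from the same host vertex. The host vertices of one color will form an affine plane, and each label will be available to a group along a whole line. We use Hall's theorem~\cite{hall}: a finite family of sets has distinct representatives if, for every $k$, any $k$ of its members together contain at least $k$ elements. Affine planes play a similar role in the batch codes of Silberstein and G\'al~\cite{sg}.

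\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Lemma~\ref{lem:fan} it suffices to build one colored instance. Take $P$ and $c$ from Section~\ref{sec:groups}. Since $2d$ is a power of two, there is a field $\F$ with $2d$ elements, and it can be constructed in time polynomial in $d$. Fix a surjection $\pi:\F\to[d]$. Each color class has fewer than $2d^2$ groups. We can therefore give every group $v$ a \emph{slope} $\lambda_v\in\F$ so that no slope is used more than $d$ times within a class.

The host $H$ has vertex set $[q]\times\F^2$, and the first coordinate is the color. By~\eqref{eq:q} it has $4qd^2=\Oh(m/\log m)$ vertices. From a vertex $w=(c(v),x,y)$, the group $v$ reads the label $\ell_v(w)=\pi(y-\lambda_vx)$. For each edge $uv$ of $P$, join a vertex $w$ of color $c(u)$ to a vertex $w'$ of color $c(v)$ whenever $\sigma_u(\ell_u(w))$ and $\sigma_v(\ell_v(w'))$ agree. This takes polynomial time.

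If $g$ is a color-preserving embedding, then $t(v)=\ell_v(g(v))$ is a consistent labeling. Indeed, as $c$ is harmonious, for each edge $uv$ of $P$ the edge $g(u)g(v)$ was created for $uv$ itself.

Conversely, let $t$ be consistent. For each group $v$ pick $b_v\in\pi^{-1}(t(v))$ and consider the line
\[
L_v=\{(c(v),\,x,\,\lambda_vx+b_v):x\in\F\}.
\]
The group $v$ reads $t(v)$ from every point of $L_v$, so distinct representatives $g(v)\in L_v$ form a color-preserving embedding. Lines of different colors are disjoint, so it is enough to check Hall's condition for a set $X$ of groups of one color. Suppose they use $j\le2d$ different slopes, so that $|X|\le dj$. Choose one of their lines for each slope. These $j$ lines have $2d$ points each, and any two share exactly one point. They therefore cover at least
\[
2dj-\binom j2\ \ge\ dj\ \ge\ |X|
\]
points. Hence the representatives exist, and Lemma~\ref{lem:labeling} finishes the proof.
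\end{proof}

\end{document}
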